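# Countable Cohen–Macaulay type: detection on the punctured spectrum and ascent to the completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Cohen–Macaulay local ring with uncountable residue field has countable Cohen–Macaulay type as soon as it has only countably many maximal Cohen–Macaulay modules that are locally free on the punctured spectrum. We deduce that countable type ascends to the completion, which answers a question of Huneke and Leuschke.

## 1. Introduction

This paper contains two theorems about a Cohen–Macaulay local ring $R$ with uncountable residue field. One says where countable Cohen–Macaulay type can be tested, and the other says how it behaves under change of rings.

In 2003, Huneke and Leuschke [HL03, §2] asked whether countable type passes from such a ring to its completion $\widehat R$. The answer was known to be positive when $\widehat R$ has an isolated singularity [Tak10, Cor. 3.12]. However, the standard examples of infinite countable type, $A_\infty$ and $D_\infty$, are not isolated singularities. The difficulty lies with the modules that fail to be free on the punctured spectrum. We prove that these can never be the only source of uncountability. This is Theorem 3.1.

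It follows that countable type ascends along:

1. the completion $R\to\widehat R$, with no hypothesis of excellence, on the characteristic or on the singular locus;
2. the henselization and the strict henselization;
3. more generally, every flat local homomorphism whose closed fibre is a separable field extension, algebraic or not.

This is Theorem 4.1. When $R$ is excellent and of countable type, we also show that every maximal Cohen–Macaulay $\widehat R$-module is a direct summand of the completion of a maximal Cohen–Macaulay $R$-module (Corollary 4.5).

## 2. Reminder on Cohen–Macaulay type

**2.1. Convention.** Rings are commutative and noetherian, and modules are finitely generated. Throughout, $(R,\mathfrak m,k)$ is a Cohen–Macaulay local ring of dimension $d$. We write $\ell$ for length, and $\Omega^nM$ for the $n$-th syzygy of $M$ in its minimal free resolution. The $n$-th syzygy in any other free resolution has $\Omega^nM$ as a direct summand. A class of modules is *countable* if it contains only countably many isomorphism classes.

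**2.2. Definition.** Let $\operatorname{CM}(R)$ be the class of maximal Cohen–Macaulay (MCM) modules, zero included. The *nonfree locus* $\operatorname{NF}(M)$ is the closed set of primes at which $M$ is not free. If $M$ is MCM, it lies in the singular locus $\operatorname{Sing}R$. We put
$$\operatorname{CM}_0(R)=\{M\in \operatorname{CM}(R)\mid \operatorname{NF}(M)\subseteq\{\mathfrak m\}\}.$$
The ring $R$ has *countable type* if $\operatorname{CM}(R)$ is countable. Equivalently, it has countably many indecomposable MCM modules.

Schreyer [Sch87] conjectured that *finite* type is unaffected by completion. This was proved by Wiegand [Wie98] when $\widehat R$ has an isolated singularity, by Leuschke and Wiegand [LW00] for excellent rings, and in general by Dey, Kimura, Liu and Otake [DKLO25], who credit an independent solution to Kobayashi. These results rest on the fact that finite type forces an isolated singularity. Dao and Takahashi [DT15] showed that it is enough for $\operatorname{CM}_0(R)$ to have finitely many indecomposables. Countable type behaves differently, as the following theorem reflects.

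**2.3. Theorem** (Huneke–Leuschke [HL03, Prop. 2.2, Thms. 2.1 and 1.3]).

(a) *If $R\to R'$ is a flat local homomorphism of Cohen–Macaulay local rings and $R'$ has countable type, then so does $R$.*

(b) *If $R$ has countable type and a canonical module, then every $R_{\mathfrak p}$ has countable type.*

(c) *If $R$ is complete and has countable type, then $\dim\operatorname{Sing}R\le1$.*

The modules in $\operatorname{CM}_0(R)$ are controlled by modules of finite length.

**2.4. Theorem** (Takahashi [Tak10, Prop. 2.2 and Claim 1 in the proof of Thm. 2.4]). *Every module in $\operatorname{CM}_0(R)$ is a direct summand of $\Omega^dF$ for some module $F$ of finite length.*

**2.5. Remark.** We use two more facts about modules over a local ring $(A,\mathfrak n)$. First, if $M/\mathfrak n^cM\cong N/\mathfrak n^cN$ for all $c$, then $M\cong N$ (Guralnick [Gur85]). Second, a module has only finitely many direct summands up to isomorphism [Wie98, Thm. 1.1].

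Now $R$ and $\widehat R$ have the same modules of finite length, and $\Omega^dF\in \operatorname{CM}_0(R)$ for every such module $F$. By Theorem 2.4, every module in $\operatorname{CM}_0(\widehat R)$ is thus a summand of the completion of a module in $\operatorname{CM}_0(R)$. In particular, *if $\operatorname{CM}_0(R)$ is countable, then so is $\operatorname{CM}_0(\widehat R)$*.

This last statement, and its analogue for higher syzygies, is in [DKLO25]. It is the closest earlier result on our question. It remains to pass from $\operatorname{CM}_0$ to $\operatorname{CM}$.

## 3. Families of extensions and the punctured spectrum

**3.1. Theorem.** *Let $R$ be a Cohen–Macaulay local ring with uncountable residue field. If $\operatorname{CM}_0(R)$ is countable, then $R$ has countable type.*

The hypothesis will give countably many numerical invariants that distinguish all MCM modules. In a family of extensions, each of these invariants is generically constant. We then build all MCM modules from countably many such families.

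**3.2. Notation.** Let $(A,\mathfrak n)$ be a local ring and $T$ a module of finite length. Put $h(M,T)=\ell(\operatorname{Hom}(M,T))$. For $\xi\in\operatorname{Ext}^1(X,N)$, let $0\to N\to E_\xi\to X\to0$ be the corresponding extension. The connecting map
$$\partial^T_\xi:\operatorname{Hom}(N,T)\to\operatorname{Ext}^1(X,T),\qquad g\mapsto g_*\xi,$$
is $A$-linear in $\xi$, and the long exact sequence gives
$$h(E_\xi,T)=h(X,T)+h(N,T)-\ell(\operatorname{im}\partial^T_\xi).\tag{3.3}$$
Suppose that $\mathfrak n$ kills $\operatorname{Ext}^1(X,N)$. Then $\partial_\xi^T$ kills $\mathfrak n\operatorname{Hom}(N,T)$ and lands in the socle. In that case $\ell(\operatorname{im}\partial^T_\xi)$ is the rank of a matrix over $A/\mathfrak n$ whose entries are linear forms in $\xi$.

Let $G$ be a module over the artinian ring $B=A/\mathfrak n^c$. For each indecomposable summand $Y$ of $G$, take the exact sequence of $B$-modules $0\to Y_2\to Y_1\to Y$ in which $Y_1\to Y$ is minimal right almost split [ARS95, V.1]. Let $\mathcal T_c(G)$ be the finite set consisting of all these modules $Y,Y_1,Y_2$ and the injective hull of the residue field over $B$. For an $A$-module $N$, put $\mathcal T(N)=\bigcup_c\mathcal T_c(N/\mathfrak n^cN)$. This is a countable set of modules of finite length.

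The next lemma combines an argument of Auslander [Aus82] with Guralnick's theorem.

**3.4. Lemma.** *If $h(M,T)=h(N,T)$ for all $T\in\mathcal T(N)$, then $M\cong N$.*

*Proof.* Fix $c$, and let $G'$ be a $B$-module. In the notation above,
$$h(G',Y)-h(G',Y_1)+h(G',Y_2)$$
is the length of the cokernel of $\operatorname{Hom}(G',Y_1)\to\operatorname{Hom}(G',Y)$. This is the multiplicity of $Y$ in $G'$ times the length of $\operatorname{End}(Y)/\operatorname{rad}\operatorname{End}(Y)$. Hence $N/\mathfrak n^cN$ is a summand of $M/\mathfrak n^cM$. Testing against the injective hull shows that the two have the same length, so they are isomorphic. Conclude by Remark 2.5. ∎

We next use a construction from [Tak09, Prop. 4.2], where part (a) of the following lemma is proved. Let $M\in\operatorname{CM}(R)$, let $\pi:P\to M$ be a free cover, and let $\zeta\in\operatorname{Ext}^1(M,\Omega M)$ be its class. For $z\in\mathfrak m$, put
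$$M(z)=\{(\mu,u)\in M\oplus P\mid \pi(u)=z\mu\}.$$
Then $M(z)\cong E_{z\zeta}$, so $M(z)$ is MCM. It also fits in an exact sequence
$$0\to M(z)\to M\oplus P\xrightarrow{(-z,\ \pi)}M\to0.\tag{$*$}$$

**3.5. Lemma.** (a) *We have $\operatorname{NF}(M(z))=\operatorname{NF}(M)\cap V(z)$, and $(*)$ splits at every prime outside this set.*

(b) *If $z\in\mathfrak m^c$, then $M/\mathfrak m^cM$ is a direct summand of $M(z)/\mathfrak m^cM(z)$.*

*Proof.* (a) If $M_{\mathfrak p}$ is free or $z\notin\mathfrak p$, then $(*)$ splits at $\mathfrak p$ and $M(z)_{\mathfrak p}$ is free. Conversely, suppose that $z\in\mathfrak p$ and that $M(z)_{\mathfrak p}$ is free. Then every element of $\operatorname{Ext}^1(M,\Omega M)_{\mathfrak p}$ has the form $g_*(z\zeta)=z\,g_*\zeta$. By Nakayama's lemma this module is zero, so $M_{\mathfrak p}$ is free.

(b) Send $\mu\in M$ to $(\mu,zu)$, where $\pi(u)=\mu$. This is well defined modulo $zM(z)$. Modulo $\mathfrak m^c$, it gives a section of the projection $M(z)\to M$. ∎

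The same construction lets us rebuild a module from its localizations, up to direct summands.

**3.6. Lemma.** *Suppose that $R$ has only finitely many nonmaximal singular primes $\mathfrak p_1,\dots,\mathfrak p_r$. Let $M,N\in\operatorname{CM}(R)$, with $M_{\mathfrak p_i}$ a summand of $N_{\mathfrak p_i}$ for every $i$. Then $M$ is a summand of $E_\xi$ for some $n\geq1$, some $Y\in\operatorname{CM}_0(R)$ and some $\xi\in H^0_{\mathfrak m}(\operatorname{Ext}^1(N^n,Y))$.*

*Proof.* The elements $x\in R$ such that $x\cdot\mathrm{id}_M$ factors through some $N^n$ form an ideal, which is contained in no $\mathfrak p_i$. By prime avoidance, it contains an element $x\in\mathfrak m$ outside all the $\mathfrak p_i$. Write $x\cdot\mathrm{id}_M=fg$, with $g:M\to N^n$ and $f:N^n\to M$.

Since $\operatorname{NF}(M)\cap V(x)\subseteq\{\mathfrak m\}$, Lemma 3.5(a) shows that $Y=M(x)$ lies in $\operatorname{CM}_0(R)$ and that the class of $(*)$ is killed by a power of $\mathfrak m$. Let $\xi$ be the pull-back of this class along $f$. Then
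$$E_\xi=\{(\mu,u,\nu)\in M\oplus P\oplus N^n\mid \pi(u)-x\mu=f(\nu)\},$$
and $\mu\mapsto(\mu,0,-g(\mu))$ is a section of the first projection. ∎

The last lemma is the familiar count of types in an algebraically closed field. Witt vectors make it available in mixed characteristic.

**3.7. Lemma.** *Let $S$ be a complete local ring. Let $H$, $A_j$, $B_j$ $(j\in\mathbb N)$ be modules of finite length, and let $H\to\operatorname{Hom}(A_j,B_j)$, $\xi\mapsto\partial^j_\xi$, be linear maps. As $\xi$ ranges over $H$, the sequence $(\ell(\operatorname{im}\partial^j_\xi))_j$ takes only countably many values.*

*Proof.* Let $K$ be an algebraic closure of the residue field $k$ of $S$. In characteristic zero, let $C=k$ and $W=K$. In characteristic $p$, let $C$ be a Cohen ring of $k$, and let $W=W(K)$ be the ring of Witt vectors. There are local homomorphisms $C\to S$ and $C\to W$ inducing $\mathrm{id}_k$ and $k\subseteq K$ [Mat86, §§28–29]. Restriction along the first and extension along the second are exact and preserve lengths. We may therefore assume that $S=W$.

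Decompose all the modules into cyclic ones. Then $\operatorname{Aut}(K)$ acts on them semilinearly, coordinate by coordinate. Using Witt components in characteristic $p$, we can identify $H$ equivariantly with the set $K^n$ for some $n$.

The maps $(\xi,a)\mapsto\partial^j_\xi(a)$ are given by countably many structure constants in $W$. Let $K_0\subseteq K$ be a countable subfield containing all their components. For $\sigma\in\operatorname{Aut}(K/K_0)$ we have $\partial^j_{\sigma\xi}(\sigma a)=\sigma\partial^j_\xi(a)$. So our sequence is constant on each orbit of $\operatorname{Aut}(K/K_0)$ in $K^n$. Two points are in the same orbit if they satisfy the same polynomial equations over $K_0$. Since $K_0[t_1,\dots,t_n]$ has countably many ideals, there are countably many orbits. ∎

For a complete local ring $S$, let $S\langle v\rangle=S\langle v_1,\dots,v_e\rangle$ be the ring of power series whose coefficients tend to zero. Such series can be evaluated at any $b\in S^e$. We write $\bar b$ for the residue class of $b$. Recall that if $k$ is uncountable and $e\ge1$, then the complement of countably many hypersurfaces in $k^e$ is infinite.

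**3.8. Proposition.** *Let $(S,\mathfrak m,k)$ be a complete Cohen–Macaulay local ring, with $k$ uncountable and $\operatorname{CM}_0(S)$ countable. Let $X,N\in\operatorname{CM}(S)$ and $H=\operatorname{Ext}^1(X,N)$.*

(a) *The modules $E_\xi$ with $\xi\in H^0_{\mathfrak m}(H)$ form a countable class.*

(b) *Let $\eta_i\in H$ and $\varphi_i\in S\langle v\rangle$ for $1\le i\le a$, and put $\xi(b)=\sum_i\varphi_i(b)\eta_i$. There is a set $U\subseteq k^e$, the complement of countably many hypersurfaces, such that all the modules $E_{\xi(b)}$ with $\bar b\in U$ are isomorphic.*

(c) *If $H$ is killed by a prime $\mathfrak p\ne\mathfrak m$, then the $S_{\mathfrak p}$-modules $(E_\xi)_{\mathfrak p}$ with $\xi\in H$ form a countable class.*

*Proof.* Let $M\in\operatorname{CM}(S)$, and choose a system of parameters $z_1,\dots,z_d$ in $\mathfrak m^c$. By Lemma 3.5, the module $M'=M(z_1)\cdots(z_d)$ lies in $\operatorname{CM}_0(S)$, and $M/\mathfrak m^cM$ is a summand of $M'/\mathfrak m^cM'$. Hence the modules $M/\mathfrak m^cM$, for all $M$ and $c$, form a countable class. So does
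$$\mathcal T=\bigcup_{M\in\operatorname{CM}(S)}\mathcal T(M).$$
By Lemma 3.4, an MCM module is determined by the numbers $h(-,T)$ for $T\in\mathcal T$.

(a) This now follows from (3.3) and Lemma 3.7.

(b) It suffices to show that, for each $T\in\mathcal T$, the length of $\operatorname{coker}\partial^T_{\xi(b)}$ is constant for $\bar b$ outside a hypersurface. Choose $c$ with $\mathfrak m^cT=0$. Only the classes of the $\varphi_i$ modulo $\mathfrak m^c$ matter, so we may take them to be polynomials. Let $G$ be the cokernel of
$$\textstyle\sum_i\varphi_i\,\partial^T_{\eta_i}:\operatorname{Hom}(N,T)[v]\to\operatorname{Ext}^1(X,T)[v].$$
Then $\operatorname{coker}\partial^T_{\xi(b)}=G\otimes_{S[v]}S_b$, where $S_b=S[v]/(v-b)$.

The $S[v]$-module $G$ has a finite filtration with quotients $k[v]/\mathfrak q_j$, where the $\mathfrak q_j$ are prime. Choose a nonzero $g\in k[v]$ lying in all the nonzero $\mathfrak q_j$, and suppose that $g(\bar b)\neq0$. If $\mathfrak q_j\ne0$, all the modules $\operatorname{Tor}^{S[v]}_i(k[v]/\mathfrak q_j,S_b)$ vanish, because a lift of $g$ kills the first argument and acts invertibly on the second. If $\mathfrak q_j=0$, they are $k$ for $i=0$ and zero for $i>0$, because $v-b$ is a regular sequence on both $S[v]$ and $k[v]$. So $\ell(G\otimes S_b)$ is the number of indices $j$ with $\mathfrak q_j=0$, independently of $b$.

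(c) Put $D=S/\mathfrak p$, and let $L$ be its field of fractions. Choose $\eta_1,\dots,\eta_a\in H$ forming an $L$-basis of $H_{\mathfrak p}$. For $w\in L^a$, let $E^w$ be the middle term of the extension $\sum w_i\eta_i$ over $S_{\mathfrak p}$. Note that $E^{\lambda w}\cong E^w$ for $\lambda\in L^\times$.

Suppose that the $E^w$ form an uncountable class. The Zariski topology on the set $L^a$ is noetherian, so there is a minimal closed subset $Z$ on which they form an uncountable class. It is irreducible and infinite.

*Claim: there is a module $E$ such that $\{w\in Z\mid E^w\cong E\}$ is dense in $Z$.*

Granting this, let $T\in\mathcal T(E)$, formed over $S_{\mathfrak p}$. By (3.3) and the description of the last term as a rank, $h(E^w,T)$ is constant on a nonempty open subset of $Z$. By density, the constant is $h(E,T)$. Lemma 3.4 then gives $E^w\cong E$ for all $w\in Z$ outside countably many proper closed subsets. On each of these subsets the $E^w$ form a countable class, by minimality. This is a contradiction.

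To prove the claim, we parametrize a piece of $Z$ by power series. Let $I\subset L[w]$ be the prime ideal of $Z$, and let $e=\dim L[w]/I\geq1$. The algebra $L[w]/I$ embeds in a product of copies of $L$, so it is geometrically reduced. Its smooth locus is therefore a nonempty open set, and contains a point $w^0\in Z$.

After permuting coordinates, write $w-w^0=(y,z)$ with $y=(y_1,\dots,y_e)$. By the Jacobian criterion, we may assume that $I$ is generated near $w^0$ by polynomials $z_j-q_j(y,z)$, where $q_j$ has no constant term and no linear term in $z$. These equations have a unique solution $z(y)\in L[[y]]^{a-e}$ without constant term. Substituting it identifies the completed local ring at $w^0$ with $L[[y]]$. Hence the substitution $L[w]\to L[[y]]$ has kernel $I$.

We bound denominators as in Eisenstein's theorem. Choose $0\neq s\in D$ with $sq_j\in D[y,z]$ for all $j$. The part of $z(y)$ of degree $n$ has coefficients in $s^{1-2n}D$. This is clear for $n=1$. For $n\ge2$, by induction, a monomial of degree $r\geq2$ in $q_j$ contributes coefficients in
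$$s^{-1}\prod_{i=1}^r s^{1-2n_i}D\subseteq s^{1-2n}D,\qquad n_1+\dots+n_r=n.$$
Choose a nonzero element $t$ of the maximal ideal $\mathfrak m_D$ of $D$; this uses $\mathfrak p\neq\mathfrak m$. Then
$$\psi(v)=w^0+\big(s^2tv,\ z(s^2tv)\big)$$
has the form $\varphi(v)/s_0$, with $\varphi\in D\langle v\rangle^a$ and $0\ne s_0\in D$. The substitution $w\mapsto\psi(v)$ still has kernel $I$. In particular, $\psi(b)\in Z$ for all $b\in D^e$.

Lift $\varphi$ to $S\langle v\rangle^a$ and apply (b). After localizing at $\mathfrak p$, we find $b_0\in D^e$ such that the modules $E^{\psi(b)}\cong E^{\varphi(b)}$, for $b\in b_0+\mathfrak m_D^{\oplus e}$, are all isomorphic.

It remains to see that these points $\psi(b)$ are dense in $Z$. If $g\in L[w]\smallsetminus I$, then $g(\psi(b_0+v))$ is, up to a denominator, a nonzero series $\Gamma\in D[[v]]$. Such a series does not vanish identically on $\mathfrak m_D^{\oplus e}$. Indeed, in one variable write $\Gamma=v^r(\gamma+v\Gamma_1)$ with $\gamma\neq0$; then
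$$\Gamma(\gamma t)=(\gamma t)^r\gamma\,(1+t\Gamma_1(\gamma t))\ne0.$$
The case of several variables follows by induction. This proves the claim. ∎

*Proof of Theorem 3.1.* Put $S=\widehat R$. By Remark 2.5, $\operatorname{CM}_0(S)$ is countable. By Theorem 2.3(a), it suffices to show that $S$ has countable type.

*Step 1: $\dim\operatorname{Sing}S\le1$.* Suppose that some $M\in\operatorname{CM}(S)$ has $n=\dim\operatorname{NF}(M)\ge2$. Choose $x,y\in\mathfrak m$ such that $\operatorname{NF}(M)\cap V(x,y)$ has dimension $n-2$. Apply Proposition 3.8(b) to the family $(x+by)\zeta$. We obtain $b,b'\in S$ with $b-b'$ a unit and $M(x+by)\cong M(x+b'y)$. By Lemma 3.5(a),
$$\operatorname{NF}(M)\cap V(x+by)=\operatorname{NF}(M)\cap V(x+b'y).$$
This set therefore equals $\operatorname{NF}(M)\cap V(x,y)$. But it has dimension at least $n-1$, a contradiction.

Every singular prime $\mathfrak p$ lies in the nonfree locus of the MCM module $\Omega^d(S/\mathfrak p)$, so $\dim\operatorname{Sing}S\le1$. Since $S$ is complete, $\operatorname{Sing}S$ is closed. Hence there are only finitely many nonmaximal singular primes $\mathfrak p_1,\dots,\mathfrak p_r$, and they have height $d-1$.

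*Step 2: localizations.* Fix $\mathfrak p=\mathfrak p_i$. The module $X=\Omega^{d-1}(S/\mathfrak p)$ is MCM, and $\mathfrak p$ kills $\operatorname{Ext}^1(X,N)=\operatorname{Ext}^d(S/\mathfrak p,N)$ for every $N$. We define countable classes $\mathcal N_j\subseteq\operatorname{CM}(S)$, starting with $\mathcal N_0=\{0\}$. By Proposition 3.8(c), the modules $(E_\xi)_{\mathfrak p}$, with $N\in\mathcal N_j$ and $\xi\in\operatorname{Ext}^1(X,N)$, form a countable class. Let $\mathcal N_{j+1}$ consist of countably many of these $E_\xi$ whose localizations represent that class.

Every $S_{\mathfrak p}$-module $F$ of length $j$ has a $(d-1)$-th syzygy isomorphic to $N_{\mathfrak p}$ for some $N\in\mathcal N_j$. This follows by induction from the horseshoe lemma, applied to a sequence $0\to F'\to F\to (S/\mathfrak p)_{\mathfrak p}\to0$. Here we use that every extension class over $S_{\mathfrak p}$ is a unit multiple of one defined over $S$.

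If $M\in\operatorname{CM}(S)$, then $M_{\mathfrak p}\in\operatorname{CM}_0(S_{\mathfrak p})$ by Step 1. By Theorem 2.4, $M_{\mathfrak p}$ is thus a summand of $N_{\mathfrak p}$ for some $N\in\bigcup_j\mathcal N_j$.

*Step 3: gluing.* Taking direct sums over $i$, we get a countable class $\mathcal N\subseteq\operatorname{CM}(S)$ with the following property: for every $M\in\operatorname{CM}(S)$ there is $N\in\mathcal N$ such that $M_{\mathfrak p_i}$ is a summand of $N_{\mathfrak p_i}$ for all $i$. By Lemma 3.6, $M$ is a summand of some $E_\xi$ with
$$\xi\in H^0_{\mathfrak m}(\operatorname{Ext}^1(N^n,Y)),\qquad Y\in\operatorname{CM}_0(S).$$
There are countably many triples $(N,n,Y)$ up to isomorphism. Each gives a countable class of modules $E_\xi$, by Proposition 3.8(a). Each $E_\xi$ has finitely many summands. Hence $\operatorname{CM}(S)$ is countable. ∎

**3.9. Remark.** The hypothesis on the residue field cannot be dropped, even for complete rings. The ring $R=\mathbb Q[x,y,z]_{(x,y,z)}/(x^2)$ is countable, so it has countable type, and $\operatorname{CM}_0(\widehat R)$ is countable by Remark 2.5. Yet $\widehat R$ does not have countable type, by Theorem 2.3(c). As observed in [HL03], such rings also rule out ascent to the completion over countable residue fields.

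## 4. The ascent theorem for separable residue extensions

Theorem 3.1 reduces questions of ascent to the class $\operatorname{CM}_0$, and so to modules of finite length. For the completion, Remark 2.5 finishes the argument. In this section we also allow the residue field to grow.

**4.1. Theorem.** *Let $(R,\mathfrak m,k)\to(R',\mathfrak m',k')$ be a flat local homomorphism of Cohen–Macaulay local rings. Assume that $\mathfrak mR'=\mathfrak m'$, that $k'/k$ is separable (not necessarily algebraic), and that $k$ is uncountable. Then $R$ has countable type if and only if $R'$ does. In particular, $R$ has countable type if and only if $\widehat R$ does.*

Under these hypotheses $\dim R'=d$. The functor $-\otimes_RR'$ preserves lengths and minimal resolutions, and sends $\operatorname{CM}_0(R)$ into $\operatorname{CM}_0(R')$.

**4.2. Lemma.** *In the situation of Theorem 4.1, suppose that $k$ is separably closed. Then for every $R$-module $E$, the set $\mathcal T(E\otimes_RR')$ consists of the modules $T\otimes_RR'$ with $T\in\mathcal T(E)$.*

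*Proof.* Put $B=R/\mathfrak m^c$ and $B'=R'/\mathfrak m^cR'$, and denote base change by a prime. If $I$ is the injective hull of $k$ over $B$, then $I'$ has simple socle and length $\ell(B')$. So $I'$ is the injective hull of $k'$ over $B'$. It follows that Matlis duality, and with it the Auslander–Reiten translate $\tau$, commutes with base change.

Let $Y$ be an indecomposable $B$-module, and let $J$ be the radical of $\Lambda=\operatorname{End}(Y)$. Since $k$ is separably closed, the division algebra $\Lambda/J$ is a purely inseparable field extension of $k$. Since $k'/k$ is separable, $(\Lambda/J)\otimes_kk'$ is a field. Hence $\operatorname{End}(Y')=\Lambda'$ is local with radical $J\Lambda'$, and $Y'$ is indecomposable.

If $Y=B$, the minimal right almost split map is $\mathfrak mB\subset B$, which is preserved by base change. Otherwise, the almost split sequences ending in $Y$ are the nonzero elements of $\operatorname{Ext}^1_B(Y,\tau Y)$ killed by $J$ [ARS95, Prop. V.2.1]. The base change of such an element is nonzero and killed by $J\Lambda'$, so it is almost split. ∎

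**4.3. Proposition.** *In the situation of Theorem 4.1, suppose that $\operatorname{CM}_0(R)$ is countable. Then every $M\in\operatorname{CM}_0(R')$ is a summand of $N\otimes_RR'$ for some $N\in\operatorname{CM}_0(R)$. In particular, $\operatorname{CM}_0(R')$ is countable.*

*Proof.* The last assertion follows from the first, by Remark 2.5. By Theorem 2.4, we may assume that $M=\Omega^dF$ for an $R'$-module $F$ of finite length.

*Case 1: $k'/k$ is algebraic.* We use the separability argument of [Wie98]. Choose $c$ with $\mathfrak m^cF=0$, and let $B,B'$ be as above. Each finite subextension of $k'/k$ lifts to a finite étale $B$-algebra $B_1$, which maps to $B'$ by Hensel's lemma. The images of these maps form a directed family. Their union is $B'$, because it surjects onto $B'/\mathfrak mB'$ and $\mathfrak mB$ is nilpotent.

Lifting a presentation matrix, we get $F\cong F_1\otimes_{B_1}B'$ for some $B_1$ and some $B_1$-module $F_1$. Since $B_1$ is a separable $B$-algebra, the multiplication $F_1\otimes_BB_1\to F_1$ has a $B_1$-linear section. So $F$ is a summand of $F_1\otimes_RR'$, and we can take $N=\Omega^d_RF_1$.

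*Case 2: $k$ is separably closed.* We use induction on $\ell(F)$, the case $F=0$ being trivial. Choose a sequence $0\to F_0\to F\to k'\to0$, and put $X=\Omega^d_Rk$. By induction, $\Omega^dF_0$ is a summand of $N_0\otimes_RR'$ with $N_0\in\operatorname{CM}_0(R)$. Apply the horseshoe lemma and add a complement of $\Omega^dF_0$. We find that $\Omega^dF$ is a summand of $E_\xi$ for some
$$\xi\in\operatorname{Ext}^1_{R'}(X\otimes_RR',N_0\otimes_RR')=V\otimes_kk',$$
where $V=\operatorname{Ext}_R^1(X,N_0)=\operatorname{Ext}^{d+1}_R(k,N_0)$ is a $k$-vector space.

Regard $\xi$ as a $k'$-point of the affine space $V$. Let $Z$ be the integral closed $k$-subscheme of $V$ onto whose generic point $\xi$ maps. Its function field embeds in $k'$, so it is separable over $k$. Thus a dense open subset $Z^\circ$ of $Z$ admits an étale map to some $\mathbb A^e_k$.

The set $Z(k)$ is not covered by countably many proper closed subsets $Z_j$. Indeed, the image of each $Z_j\cap Z^\circ$ lies in a hypersurface, and so does the complement of the image of $Z^\circ$. Some point of $k^e$ avoids all these hypersurfaces. Its fibre is nonempty and étale over $k$, so it consists of $k$-points.

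The modules $E_w$ with $w\in Z(k)$ lie in the countable class $\operatorname{CM}_0(R)$. Hence there is $E\in\operatorname{CM}_0(R)$ such that $E_w\cong E$ for a set of points $w$ that is dense in $Z$.

Let $T$ be an $R$-module of finite length. The matrix of linear forms attached to $T$ in 3.2 attains its generic rank on $Z$ both at $\xi$ and at some point of this dense set. By (3.3),
$$h(E_\xi,T\otimes_RR')=h(E,T)=h(E\otimes_RR',T\otimes_RR').$$
Lemmas 4.2 and 3.4 now give $E_\xi\cong E\otimes_RR'$.

*Case 3: the general case.* Choose compatible strict henselizations $R^{\rm sh}\to R'^{\,\rm sh}$. This map again satisfies the hypotheses of Theorem 4.1. By Case 1, $\operatorname{CM}_0(R^{\rm sh})$ is countable. By Case 2 and then Case 1, $M\otimes_{R'}R'^{\,\rm sh}$ is a summand of $N\otimes_RR'^{\,\rm sh}$ for some $N\in\operatorname{CM}_0(R)$. Put $N'=N\otimes_RR'$. The composition map
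$$\operatorname{Hom}(N',M)\otimes_{R'}\operatorname{Hom}(M,N')\to\operatorname{End}(M)$$
is surjective after a faithfully flat base change, hence surjective. So $M$ is a summand of a finite direct sum of copies of $N'$. ∎

*Proof of Theorem 4.1.* Descent is Theorem 2.3(a). If $R$ has countable type, then $\operatorname{CM}_0(R')$ is countable by Proposition 4.3, and Theorem 3.1 applies to $R'$. ∎

**4.4. Remarks.**

(1) If $k$ is uncountable, Theorem 2.3(b) holds without a canonical module. Indeed, $\widehat R$ has countable type by Theorem 4.1, hence so does $\widehat R_{\mathfrak q}$ for a prime $\mathfrak q$ lying over $\mathfrak p$. Now apply Theorem 2.3(a) to $R_{\mathfrak p}\to\widehat R_{\mathfrak q}$.

(2) In the situation of Theorem 4.1, an MCM $R'$-module need not be a summand of a module extended from $\operatorname{CM}(R)$. The ring $S=\mathbb C[[x,y,z]]/(xy)$ has countable type [BGS87]. By Heitmann [Hei93], it is the completion of a local unique factorization domain $R$. This ring $R$ has countable type. It is normal of dimension two, so $\operatorname{CM}(R)=\operatorname{CM}_0(R)$. But the MCM module $S/(x)$ is not free at the prime $(x,y)$. For excellent rings this does not happen, as we now show.

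**4.5. Corollary.** *Let $R$ be an excellent Cohen–Macaulay local ring of countable type with uncountable residue field. Then every MCM $\widehat R$-module $M$ is a direct summand of the completion of an MCM $R$-module.*

*Proof.* By Theorem 4.1, $S=\widehat R$ has countable type. By Theorem 2.3(c), it has finitely many nonmaximal singular primes, all of height $d-1$. Let $\mathfrak q$ be one of them, and put $\mathfrak p=\mathfrak q\cap R$.

Since $R\to S$ is regular, $\mathfrak p$ is singular, and so is every prime of $S$ above it. Hence $\mathfrak q$ is minimal over $\mathfrak pS$, and $\mathfrak p$ has height $d-1$. The closed fibre of $R_{\mathfrak p}\to S_{\mathfrak q}$ is then a separable field extension of the residue field of $R_{\mathfrak p}$, which is uncountable. Moreover, $R_{\mathfrak p}$ has countable type by Remark 4.4(1), and $M_{\mathfrak q}\in\operatorname{CM}_0(S_{\mathfrak q})$.

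By Proposition 4.3 and Theorem 2.4, $M_{\mathfrak q}$ is a summand of $(\Omega^{d-1}F)\otimes_{R_{\mathfrak p}}S_{\mathfrak q}$ for an $R_{\mathfrak p}$-module $F$ of finite length. Choose a finitely generated $R$-submodule $G\subseteq F$ with $G_{\mathfrak p}=F$. It has positive depth, so $\Omega^{d-1}_RG$ is MCM. Summing over $\mathfrak q$, we obtain $N\in\operatorname{CM}(R)$ such that $M_{\mathfrak q}$ is a summand of $\widehat N_{\mathfrak q}$ for every $\mathfrak q$.

By Lemma 3.6, $M$ is a summand of $E_\xi$ with $\xi\in H^0_{\mathfrak m}(\operatorname{Ext}^1_S(\widehat N^n,Y))$ and $Y\in\operatorname{CM}_0(S)$. Adding a complement as in Remark 2.5, we may assume that $Y=\widehat{Y_0}$ with $Y_0\in\operatorname{CM}_0(R)$. Then $\xi$ lies in the completion of $H^0_{\mathfrak m}(\operatorname{Ext}^1_R(N^n,Y_0))$. This module has finite length, so it equals its completion. Hence $E_\xi$ is the completion of an extension of $N^n$ by $Y_0$. ∎
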